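\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Forni's asymptotics for unstable curves]
{A short proof of Forni's asymptotics for unstable curves of pseudo-Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of G.~Forni's theorem on the asymptotics of integrals of
$1$-forms along the unstable curves of a possibly non-linear pseudo-Anosov
diffeomorphism. The argument rests on Stokes' formula and on a telescoping sum.
When the action on cohomology has no eigenvalue of modulus one, it also lowers
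the error term from $\log^2$ to $\log$.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a simpler proof of the main theorem of G.~Forni \cite{F21},
according to which the deviations from equidistribution of the unstable curves of
a pseudo-Anosov diffeomorphism can be read, with a logarithmic error, from its
action on cohomology. For linear maps, asymptotics of this kind are due to
A.~Bufetov \cite{Bu14} and, in a sharper form, to F.~Faure, S.~Gou\"ezel and
E.~Lanneau \cite{FGL}. On the torus the non-linear problem was studied by
P.~Giulietti and C.~Liverani \cite{GL} and by V.~Baladi \cite{Ba}, and
J.~Carrand \cite{Ca}, following an idea of S.~Ghazouani, derived a logarithmic
bound from the Denjoy--Koksma inequality. All of these arguments require
transfer operators or a decomposition of orbits into returns.

We do not cut the unstable curve at all. We replace each of its backward iterates
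by a short path with the same endpoints, and a telescoping sum then writes the
curve in terms of iterates of short cycles. On such iterates the integral of a
$1$-form is determined, up to a bounded error, by finitely many periods. These
periods form a pseudo-orbit of a linear map, and the rest is linear algebra.

\medskip

Our setting is that of \cite{F21}. Let $A$ be an orientation-preserving $C^r$
diffeomorphism, $r>1$, of a closed connected oriented surface $M$. We assume that
$A$ is topologically conjugate to a linear pseudo-Anosov map of a translation
surface of unit area, with derivative $\operatorname{diag}(\lambda,\lambda^{-1})$,
$\lambda=e^{h_{top}(A)}$, and with finite, possibly empty, singular set $\Sigma$.
We carry the flat structure to $M$ by the conjugacy. The unstable and stable leaves
become horizontal and vertical lines, and the Margulis measures $\mathcal M^+$ and
$\mathcal M^-$ along them become flat lengths. Lengths and rectangles will be
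flat, while differential forms refer to the smooth structure of $M$.
We write $\gamma_{\cL}(x)\subset M\setminus\Sigma$ for the positively oriented
unstable curve of length $\cL$ issuing from $x$, when it exists.

A \emph{segment} is a compact arc in $M\setminus\Sigma$ of a stable or unstable
leaf, of length at most $1$, with either orientation. It is understood that
segments are rectifiable in $M$ and that, for all segments $s$ and all $C^1$
forms $\eta$,
\begin{equation}\label{eq:segments}
\Big|\int_s\eta\,\Big|\le C\|\eta\|_{C^1}.
\end{equation}
This is implicit in \cite{F21} and entails no loss of generality. Indeed,
\eqref{eq:segments} is contained in the estimate \eqref{eq:deviations} to be
proved, applied to $A$ and $A^{-1}$, because every segment is the difference of
two arcs of leaves with lengths in $(1,3]$.

We identify $H^1(M,\C)$ with $H:=H_1(M,\C)$ by Poincar\'e duality, and denote by
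$A^\#$ the push-forward action of $A$ on $H$. Let $H=E^+\oplus E^0\oplus E^-$ be
the splitting into the unstable, neutral and stable spaces of $A^\#$. Let $J^0_A$
be the size of the largest Jordan block on $E^0$, with $J^0_A=0$ if $E^0=0$. Fix a
Jordan basis $\{\mathcal C^+_{i,j}\mid 1\le i\le k,\ 1\le j\le J_i\}$ of $E^+$,
ordered so that
$$
A^\#\mathcal C^+_{i,j}=\mu_i\,\mathcal C^+_{i,j}+\mathcal C^+_{i,j+1},
\qquad \mathcal C^+_{i,J_i+1}:=0 .
$$
As in \cite{F21}, we use the classical fact that $\lambda$ is a simple and strictly
dominant eigenvalue (see \cite{McM}), so that
$$
J_1=1,\qquad \mu_1=\lambda>|\mu_2|\ge\dots\ge|\mu_k|>1,
\qquad\text{and we set}\quad \theta_i:=\frac{\log|\mu_i|}{h_{top}(A)} .
$$
The horizontal displacement of cycles is a non-zero linear form on $H$ which $A^\#$
multiplies by $\lambda$. Hence it vanishes on $E^0\oplus E^-$ and on the
$\mathcal C^+_{i,j}$ with $i\ge2$, and we normalize $\mathcal C^+_{1,1}$ to have
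displacement $1$. The basis $\{\mathcal C^-_{i,j}\}$ of $E^-$ is chosen in the same
way for $A^{-1}$, with the vertical displacement.

\subsection{Deviations along the unstable foliation}

Let $\mathcal Z^{-1}(M)$ be the space of closed currents in the dual of the space
of $C^1$ forms of degree one. The \emph{Margulis current}
$\alpha\mapsto\int_M\mathcal M^-\otimes\alpha$ is computed on any finite partition
of $M$ into rectangles: one integrates $\alpha$ along the horizontal arcs crossing
each rectangle, and then integrates the result with respect to the height. The
current $\alpha\mapsto\int_M\alpha\otimes\mathcal M^+$ is defined by exchanging the
two directions.

\begin{theorem}[{Forni \cite[Theorem 1.1]{F21}}]\label{thm:main}
There are injective linear maps $\mathcal B^\pm:E^\pm\to\mathcal Z^{-1}(M)$ with
$A_*\circ\mathcal B^\pm=\mathcal B^\pm\circ A^\#$, and constants $C,c>0$, such that
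the currents $B^\pm_{i,j}:=\mathcal B^\pm(\mathcal C^\pm_{i,j})$ and
$B_1^\pm:=B^\pm_{1,1}$ have the following properties.
\begin{enumerate}
\item[(i)] For every $C^1$ form $\alpha$,
$$
B_1^+(\alpha)=\int_M\mathcal M^-\otimes\alpha,\qquad
B_1^-(\alpha)=\int_M\alpha\otimes\mathcal M^+ .
$$
\item[(ii)] To every curve $\gamma_\cL(x)$ with $\cL>1$ one can attach coefficients
$c_{i,j}(x,\cL)$, of modulus at most $C$, such that for every $C^1$ form $\eta$
\begin{multline}\label{eq:deviations}
\Big|\int_{\gamma_\cL(x)}\eta-\cL B_1^+(\eta)-\sum_{i=2}^k\sum_{j=1}^{J_i}
c_{i,j}(x,\cL)B^+_{i,j}(\eta)(\log\cL)^{j-1}\cL^{\theta_i}\Big|\\
\le C\|\eta\|_{C^1}[\log(1+\cL)]^{J^0_A+1}.
\end{multline}
\item[(iii)] For every $x$ whose forward unstable leaf is infinite, and all
$2\le i\le k$ and $1\le j\le J_i$, there is a sequence $\cL_n\to\infty$ with
$\inf_n|c_{i,j}(x,\cL_n)|\ge c$.
\end{enumerate}
\end{theorem}

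The exponent in \cite{F21} is $\max(J^0_A,1)+1$, so \eqref{eq:deviations} is
slightly stronger when $E^0=0$. On the torus it gives a single logarithm, as in
\cite{Ca}. Our construction also shows at once that the currents, which are closed,
are basic for the respective foliations (compare \cite[Addendum 1.3]{F21}):

\begin{addendum}\label{add:basic}
The currents in $\mathcal B^+(E^+)$, respectively $\mathcal B^-(E^-)$, annihilate
every $C^1$ form which vanishes along the unstable, respectively stable, leaves.
\end{addendum}

\begin{remark}[Comparison with \cite{F21} and other work]
The proof in \cite{F21} has three ingredients which are absent here: the de Rham
decomposition of closed currents and the estimate of their primitives, the
decomposition of leaves into closest returns, and the theorem that the return loops
of an interval exchange generate homology. Their places are taken by
Lemma~\ref{lemma:stokes}, by the identity \eqref{eq:telescope}, and by the
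translation of one fixed cycle onto the given leaf.

Several ideas are borrowed. The limit \eqref{eq:limit} is a version of the
construction of J.~Franks \cite{Fr} and M.~Shub \cite{Sh} (see P.~Boyland \cite{Bo}),
as is Lemma~2.1 of \cite{F21}. In the dual form used here it is the analogue of the
correction of Birkhoff sums by S.~Marmi, P.~Moussa and J.-C.~Yoccoz \cite{MMY}, used
in the self-similar case by J.-P.~Conze and K.~Fr\k{a}czek \cite{CF}.
Lemma~\ref{lemma:stokes} plays the role of the Denjoy--Koksma inequality. The study
of deviations through the homology of closed-up leaves goes back to A.~Zorich
\cite{Zo}. In the lower bound we write a subarc as the difference of two initial
arcs, as in \cite{F21}.
\end{remark}

In Section~\ref{sec:periods} we estimate the periods of a $1$-form on the iterates of
short cycles and construct the currents. In Section~\ref{sec:leaves} we pass from
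cycles to unstable curves and prove Theorem~\ref{thm:main} and
Addendum~\ref{add:basic}.

\section{Growth of periods}\label{sec:periods}

From now on $T:=A^\#$ and $J:=J^0_A$, and $|\cdot|$ is a fixed norm on $H$ or on its
dual. Constants never depend on the curve, on the test form or on the number of
iterates. We use three standard properties of the flat structure.
\begin{enumerate}
\item[(a)] Any two points of $M\setminus\Sigma$ are joined by a path made of a
bounded number of segments.
\item[(b)] The intersection of two segments has a bounded number of components.
\item[(c)] For every non-trivial stable segment $I$ there is $K>0$ such that every
unstable curve of length $K$ meets $I$.
\end{enumerate}
To see (a) and (b), cut $M$ into finitely many small embedded rectangles which meet
$\Sigma$ only at corners. Every point of $M\setminus\Sigma$ is joined by two segments
to one of the finitely many centers, which gives (a). A segment visits each
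rectangle a bounded number of times, and inside a rectangle two horizontal or
vertical intervals have connected intersection, which gives (b). Property (c) is the
uniform form of the minimality of the unstable foliation (see \cite{Yoc}). It is
needed only for part (iii) of the theorem.

A \emph{cycle of size $m$} is a sum of at most $m$ segments which has zero boundary.
Its image under $A$ is a cycle of size $\lceil\lambda\rceil m$. We fix cycles
$a_1,\dots,a_{2g}$ of finite size whose classes form a basis of $H_1(M,\Z)$.

If $r<2$ the map $A^*$ need not preserve $C^1$ forms. To give a meaning to $A_*$ we
therefore work on the space $\Omega$ of continuous $1$-forms with continuous
distributional differential, with the norm $\|\eta\|:=\sup|\eta|+\sup|d\eta|$. This
space is $A^*$-invariant, and smooth forms are dense in it by mollification. Stokes'
formula holds for $C^1$ forms on Jordan domains with rectifiable boundary
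\cite[Chapter~10]{Ap}. By subdivision and density, it holds for all $\eta\in\Omega$
on every region bounded by finitely many segments.

For $\eta\in\Omega$ and $n\ge0$, let $P_n=P_n^\eta$ be the linear form on $H$ defined
by the periods
$$
P_n([a_\ell]):=\int_{A^na_\ell}\eta,\qquad \ell=1,\dots,2g .
$$

\begin{lemma}\label{lemma:stokes}
For every $m$ there is $C_m>0$ such that every cycle $z$ of size $m$ satisfies
$|[z]|\le C_m$ and
$$
\Big|\int_{A^nz}\eta-P_n([z])\Big|\le C_m\|\eta\|
\qquad\text{for all }\eta\in\Omega,\ n\ge0 .
$$
\end{lemma}

\begin{proof}
Write $[z]=\sum n_\ell[a_\ell]$. The integers $n_\ell$ are the integrals over $z$ of
fixed smooth closed forms, so by \eqref{eq:segments} they are bounded in terms of
$m$. After replacing $z$ by $z-\sum n_\ell a_\ell$ and increasing $m$, we may assume
that $[z]=0$.

By (b), the segments of $z$ form a graph with $O(m^2)$ edges, which cuts $M$ into
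$O(m^2)$ regions $U$. As $z$ is homologous to zero, $z=\sum_U n_U\,\partial U$ for
some integers $n_U$. Since $\sum_U\partial U=0$, we may take one of them to be zero.
The coefficients on the two sides of an edge differ by at most $m$, and $M$ is
connected, so $\max|n_U|=O(m^3)$. The regions $A^nU$ are disjoint, hence
\[
\Big|\int_{A^nz}\eta\,\Big|=\Big|\sum_U n_U\int_{A^nU}d\eta\,\Big|
\le \max_U|n_U|\int_M|d\eta|\le C_m\|\eta\| . \qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:shadow}
For every $\eta\in\Omega$ the limit
\begin{equation}\label{eq:limit}
b_\eta(v):=\lim_{n\to\infty}P_n^\eta(T^{-n}v),\qquad v\in E^+,
\end{equation}
exists. Extended by zero on $E^0\oplus E^-$, it is a linear form on $H$ with
$|b_\eta|\le C\|\eta\|$, and every cycle $z$ of size $m$ satisfies
\begin{equation}\label{eq:cycles}
\Big|\int_{A^nz}\eta-b_\eta([A^nz])\Big|\le C'_m(1+n)^{J}\|\eta\|
\qquad\text{for all }n\ge0 .
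\end{equation}
\end{lemma}

\begin{proof}
Let $e_n:=P_{n+1}-P_n\circ T$. Lemma~\ref{lemma:stokes}, applied to the cycles
$Aa_\ell$, gives $|e_n|\le C\|\eta\|$, and clearly $|P_0|\le C\|\eta\|$.

For $v\in E^+$, consecutive terms of the sequence in \eqref{eq:limit} differ by
$e_n(T^{-n-1}v)$, which decays exponentially. So the limit exists,
$|b_\eta|\le C\|\eta\|$, and
$$
|b_\eta(T^nv)-P_n(v)|=\Big|\sum_{p\ge n}e_p(T^{n-p-1}v)\Big|\le C\|\eta\|\,|v| .
$$
For $v\in E^0\oplus E^-$ we have $b_\eta(T^nv)=0$ and
$\sum_{q=0}^n|T^qv|\le C(1+n)^J|v|$, whence
$$
|P_n(v)|=\Big|P_0(T^nv)+\sum_{p=0}^{n-1}e_p(T^{n-p-1}v)\Big|
\le C(1+n)^J\|\eta\|\,|v| .
$$
Thus $|P_n-b_\eta\circ T^n|\le C(1+n)^J\|\eta\|$ on $H$, and \eqref{eq:cycles}
follows from Lemma~\ref{lemma:stokes}.
\end{proof}

We define the currents by
$$
\mathcal B^+(v)(\eta):=b_\eta(v),\qquad v\in E^+ .
$$
They are continuous on $\Omega$, hence on $C^1$ forms. If $\eta$ is closed, then
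$P_n(v)=\langle[\eta],T^nv\rangle$, so $\mathcal B^+(v)(\eta)=\langle[\eta],v\rangle$.
This says that $\mathcal B^+(v)$ is closed and has class $v$. In particular
$\mathcal B^+$ is injective. Finally $P_n^{A^*\eta}=P_{n+1}^\eta$, so
$b_{A^*\eta}(v)=b_\eta(Tv)$, that is, $A_*\circ\mathcal B^+=\mathcal B^+\circ T$. The
map $\mathcal B^-$ is obtained by applying the same construction to $A^{-1}$.

\section{Closed-up leaves}\label{sec:leaves}

Let $\xi_{i,j}$ be the coordinates on $E^+$ in the basis $\{\mathcal C^+_{i,j}\}$,
extended by zero on $E^0\oplus E^-$. By our normalization, $\xi_{1,1}$ is the
horizontal displacement. For all $v\in H$,
\begin{equation}\label{eq:jordan}
\xi_{i,j}(T^nv)=\sum_{p=0}^{j-1}\binom np\mu_i^{\,n-p}\,\xi_{i,j-p}(v).
\end{equation}
Fix smooth closed forms $\omega_{i,j}$ such that $\int_z\omega_{i,j}=\xi_{i,j}([z])$
for all cycles $z$. Their integrals are the coefficients of the expansion.

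\begin{theorem}\label{thm:expansion}
For every unstable curve $\gamma=\gamma_\cL(x)$ with $\cL>1$ and every $C^1$ form
$\eta$,
\begin{equation}\label{eq:expansion}
\Big|\int_\gamma\eta-\sum_{i=1}^k\sum_{j=1}^{J_i}B^+_{i,j}(\eta)
\int_\gamma\omega_{i,j}\Big|\le C\|\eta\|_{C^1}[\log(1+\cL)]^{J+1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:coefficients}
\Big|\int_\gamma\omega_{1,1}-\cL\Big|\le C,\qquad
\Big|\int_\gamma\omega_{i,j}\Big|\le C[\log(1+\cL)]^{j-1}\cL^{\theta_i}.
\end{equation}
\end{theorem}

\begin{proof}
Let $N:=\lceil\log\cL/\log\lambda\rceil$, so that $\sigma_N:=A^{-N}\gamma$ is a
segment. For $0\le n<N$, use (a) to choose a path $\sigma_n$, made of a bounded number
of segments, with the same initial and final points as $A^{-n}\gamma$. Then the chains
$z_n:=A\sigma_{n+1}-\sigma_n$ are cycles of bounded size, and
\begin{equation}\label{eq:telescope}
\gamma-\sigma_0=\sum_{n=0}^{N-1}A^nz_n .
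\end{equation}
Let $v:=[\gamma-\sigma_0]=\sum_{n<N}T^n[z_n]$. We apply \eqref{eq:cycles} to each term
of \eqref{eq:telescope}, and \eqref{eq:segments} to $\sigma_0$, and obtain
$$
\Big|\int_\gamma\eta-b_\eta(v)\Big|\le CN^{J+1}\|\eta\|_{C^1}.
$$
Here $b_\eta(v)=\sum_{i,j}\xi_{i,j}(v)B^+_{i,j}(\eta)$, and
$\xi_{i,j}(v)=\int_\gamma\omega_{i,j}+O(1)$ by \eqref{eq:segments}. Since
$N\le C\log(1+\cL)$, this proves \eqref{eq:expansion}.

The horizontal displacement $\xi_{1,1}(v)$ of $\gamma-\sigma_0$ is $\cL+O(1)$. The
classes $[z_n]$ are bounded by Lemma~\ref{lemma:stokes}, so \eqref{eq:jordan} gives
$$
|\xi_{i,j}(v)|\le C\sum_{n<N}(1+n)^{j-1}|\mu_i|^n\le C'N^{j-1}|\mu_i|^N .
$$
As $|\mu_i|^N\le\lambda\cL^{\theta_i}$, this proves \eqref{eq:coefficients}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps $\mathcal B^\pm$ were constructed in Section~\ref{sec:periods}.

\smallskip
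\emph{The expansion} (ii). For $i\ge2$ and $\cL\ge2$ set
$$
c_{i,j}(x,\cL):=(\log\cL)^{1-j}\,\cL^{-\theta_i}\int_{\gamma_\cL(x)}\omega_{i,j}.
$$
By Theorem~\ref{thm:expansion} these coefficients are bounded and
\eqref{eq:deviations} holds. For $1<\cL<2$ all the terms of \eqref{eq:expansion} are
$O(\|\eta\|_{C^1})$, and we take $c_{i,j}(x,\cL):=0$.

\smallskip
\emph{The Margulis currents} (i). Since $\theta_i<1$ for $i\ge2$, part (ii) shows that
$\int_{\gamma_\cL(x)}\alpha=\cL\,(B_1^+(\alpha)+o(1))$ as $\cL\to\infty$, uniformly in
$x$. Take a partition of $M$ into rectangles $R$, of widths $w_R$ and heights $h_R$,
so that $\sum_Rw_Rh_R=1$. Computing the Margulis current on the partition into the
rectangles $A^nR$, we find
$$
\int_M\mathcal M^-\otimes\alpha
=\sum_R\lambda^{-n}h_R\cdot\lambda^nw_R\,\big(B_1^+(\alpha)+o(1)\big)
=B_1^+(\alpha)+o(1).
$$
Now let $n\to\infty$. The formula for $B_1^-$ is the same statement for $A^{-1}$.

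\smallskip
\emph{The lower bound} (iii). Fix $(i,j)$. The linear form $\xi_{i,1}$ is non-zero on
the class of one of the cycles $a_\ell$. Call this cycle $a$, and let $m$ be its size.
By \eqref{eq:jordan} there is $c_1>0$ such that, for all large $n$,
\begin{equation}\label{eq:lower}
\Big|\int_{A^na}\omega_{i,j}\Big|\ge c_1\,n^{j-1}|\mu_i|^n .
\end{equation}
Each unstable segment $u$ of $a$ is the bottom side of a thin rectangle
$R_u\subset M\setminus\Sigma$. By (c), applied to the left sides of these rectangles,
there is $K>0$ such that every unstable curve of length $K$ contains a full horizontal
crossing $u'$ of each $R_u$. Take these crossings on the curve $\gamma_K(A^{-n}x)$.
Replacing every $u$ by $u'$ and two stable segments on the sides of $R_u$, we obtain a
cycle $a'$ homologous to $a$.

The cycle $A^na'$ consists of at most $2m$ stable segments and of at most $m$ subarcs
of $\gamma_{K\lambda^n}(x)$. Each subarc is the difference of two arcs starting at $x$.
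Since $\omega_{i,j}$ is closed, it follows from \eqref{eq:segments} that
$$
\Big|\int_{A^na}\omega_{i,j}\Big|=\Big|\int_{A^na'}\omega_{i,j}\Big|
\le 2m\max_{0\le\cL\le K\lambda^n}\Big|\int_{\gamma_\cL(x)}\omega_{i,j}\Big|+C .
$$
Let $\cL_n$ realize the maximum. By \eqref{eq:lower}, for large $n$ the maximum is at
least $\frac{c_1}{4m}n^{j-1}|\mu_i|^n$, which forces $\cL_n\to\infty$. On the other
hand, $\cL_n\le K\lambda^n$ gives
$(\log\cL_n)^{j-1}\cL_n^{\theta_i}\le Cn^{j-1}|\mu_i|^n$. Hence
$|c_{i,j}(x,\cL_n)|\ge c$ for all large $n$, with $c>0$ independent of $x$, and it
remains to discard the first terms of the sequence.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add:basic}]
If $\eta$ vanishes along the unstable leaves, only the stable segments of $a_\ell$
contribute to $\int_{A^na_\ell}\eta$. Their images under $A^n$ are again segments, so
the sequence $(P_n^\eta)$ is bounded by \eqref{eq:segments}, and the limit
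\eqref{eq:limit} is zero. For $\mathcal B^-$, replace $A$ by $A^{-1}$.
\end{proof}

\end{document}
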